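# List-tagging: An Asymptotically Optimal Method for Boosted Hadronic Tops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a top tagger that tests every assignment of the soft radiation in a jet to top production, top decay and $W$ decay. We analyze it to all orders in the large-$N_c$ soft-gluon cascade, in the narrow-width limit with ideal measurements. At any fixed efficiency below one, its mistag rate is a finite constant times $\Gamma_t\Gamma_W/m_tm_W$, and no tagger achieves a smaller constant. Taggers that use a bounded number of mass windows, or a bounded number of particles, are worse by a power of the widths above a threshold efficiency. At efficiencies near one they lose almost the entire power. A simplified version attains the optimal scaling without a shower model, with bounds that are uniform in the collinear cutoff. The results are analytic and asymptotic, and no simulation is reported.

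---

Searches for heavy particles at the LHC often depend on recognizing a top quark whose decay products lie in a single jet. The sharpest features of such a jet are two narrow resonances. A three-prong QCD jet lands on both by accident with a probability of order

$$\delta^2\equiv\frac{\Gamma_t\Gamma_W}{m_tm_W}\simeq2\times10^{-4}.$$

Existing taggers use mass windows far wider than the resonances. Detector resolution is one reason, but a second would remain with a perfect detector. A wide-angle gluon may or may not belong to the decay, and a wrong guess moves the jet off the peak.

The method of Kaplan, Rehermann, Schwartz and Tweedie [1] declusters a jet into subjets and cuts on their masses and on a helicity angle. It keeps up to 40% of tops at a mistag rate near 1%. Later taggers added cuts on radiation, such as $N$-subjettiness [2], and several have been resummed [3,4]. Neural networks now give the best simulated performance [5], and their distance from the statistical limit is being studied numerically [6]. Analytically, Larkoski [7] constructed the likelihood ratio through next-to-leading order and found a leading-order mistag rate proportional to the product of the two window sizes. These works do not determine whether that scaling survives multiple emission as the windows shrink to the widths.

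The closest method to ours is the shower deconstruction of Soper and Spannowsky [8]. It sums over shower histories of microjets with Breit–Wigner weights, keeping at most nine microjets and using enlarged widths. Multiple interpretations of a jet also underlie Qjets [9], and the ambiguity between production and decay radiation is familiar from top mass reconstruction [10]. We take the idea of trying many assignments from this literature. What is new here is the optimal all-orders mistag rate, its separation by a power from the standard classes of taggers, and its stability under collinear radiation.

The key observation is that the masses themselves reveal where each gluon came from. Soft gluons have widely separated energies, so each assignment has its own narrow peak in the plane of the two masses. Covering the peaks one at a time costs an area of order $\delta^2$. Covering several with one window costs an area set by the gluon energies, which is parametrically larger.

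The list-tagging algorithm is the following:

- Find three hard prongs, for example by the declustering of [1], and apply a loose preselection. Prong 1 is the $b$ candidate. Write $Q=p_2+p_3$ and $P=p_1+Q$. Keep the other $n$ particles separate.
- Label each of these particles I (production), II (top decay) or III ($W$ decay), in all $3^n$ ways.
- For a labeling $A$, let $\kappa_W$ be the total momentum labeled III, and $\kappa_t$ the total labeled II or III. Compute $M_t^2=(P+\kappa_t)^2$, $M_W^2=(Q+\kappa_W)^2$ and
$$z_A=\left(\frac{M_t^2-m_t^2}{m_t\Gamma_t},\ \frac{M_W^2-m_W^2}{m_W\Gamma_W}\right).$$
- Tag the jet if some labeling has $r_A\,g(z_A)>\tau$. Here $g(z)=[\pi^2(1+z_1^2)(1+z_2^2)]^{-1}$ is the line shape, $r_A$ is a weight defined below, and $\tau$ sets the efficiency.

To analyze the algorithm, we take $\delta\to0$ with $\Gamma_t/\Gamma_W$ and

$$T=\frac{N_c\alpha_s}{\pi}\ln\frac1\delta$$

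held fixed. This is the usual single-logarithmic limit, in which all powers of $T$ are kept. The following model specifies our assumptions, and the theorems are statements about it.

The prongs are massless and are treated as identified. They can be written uniquely as $p_1=x_1\bar p_1$ and $p_{2,3}=x_2\bar p_{2,3}$, where the Born configuration $y=(\bar p_1,\bar p_2,\bar p_3)$ has exactly the masses $m_t$ and $m_W$. We use $(x_1,x_2)$ interchangeably with

$$\sigma=(P^2/m_t^2,\ Q^2/m_W^2).$$

Energies and directions refer to the Born rest frame. Angular distances are chords on the unit sphere. The rest of the event acts as a light-like color source $\bar n$.

The preselection restricts $\sigma$ to a compact neighborhood $\Sigma$ of the pole $\sigma_0=(1,1)$, on which $x_1,x_2>0$. It restricts $y$ to a compact set on which the prongs and $\bar n$ are at least a distance $\rho_0>0$ apart. The top efficiency $\epsilon_t$ is normalized to top jets with $y$ in this set. The mistag rate $\epsilon_B$ is normalized to preselected QCD jets.

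Gluons have energies $\omega=m_t\delta^u$ with $0<u<1$, and are generated in order of increasing $u$ by the large-$N_c$ dipole cascade [11]. A dipole $(a,b)$ emits at the rate $T\,w_{ab}\,du\,d\Omega$, where

$$w_{ab}=\frac1{4\pi}\frac{1-\cos\theta_{ab}}{(1-\cos\theta_a)(1-\cos\theta_b)},\qquad w_{ta}=\frac1{8\pi}\frac{1+\cos\theta_a}{1-\cos\theta_a}.\tag{1}$$

Here $\theta_a$ is the angle between the gluon and $a$, and the second form applies when one end is the top at rest. The gluon splits its parent into two dipoles. To regulate collinear emission, each $1-\cos\theta$ in a denominator is replaced by $\max(1-\cos\theta,\theta_0^2/2)$. For now $0<\theta_0<1$ is fixed, but it may be as small as desired.

For energies well above the widths, radiation from different stages does not interfere [10]. A top jet therefore contains three independent cascades, started by the dipoles $(t,\bar n)$, $(t,1)$ and $(2,3)$. These define the true labeling $A$. We draw $y$ from any positive density and $z$ from $g$, and fix $x_1,x_2$ by requiring $z_A=z$. If there is no solution in $\Sigma$, the jet is lost.

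Let $X$ denote $y$ together with the $u$ values and directions of all gluons. A tagger observes $(X,\sigma)$, and $\int dX$ includes a sum over $n$. The joint density $p(X,A)$ of top jets is independent of $\delta$. The rates (1) are bounded and positive almost everywhere. Hence $n$ is finite with probability one, and $p(X,A)>0$ for every $A$ and almost every $X$.

A QCD jet is a mixture of color flows $c$ among the prongs and $\bar n$, with density

$$q(X,\sigma)=\sum_c h_c(y,\sigma)\,R_c(X|y).$$

Here $R_c$ is the density of the corresponding cascade. The hard weights $h_c$, given at leading order by triple-collinear splitting functions [12], are assumed only to be continuous, positive and independent of $\delta$. Put $q_0(X)=q(X,\sigma_0)$, which is positive almost everywhere. By compactness, $q/q_0$ is bounded above and away from zero, and tends to one as $\sigma\to\sigma_0$. The weight in the algorithm is

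$$r_A=p(X,A)/q_0(X).$$

Two kinematic facts drive the analysis. First, fix $X$ and $A$, and let $\mu_A=(M_t^2/m_t^2,\ M_W^2/m_W^2)$, so that $d^2\mu_A=\delta^2d^2z_A$. The mass $M_W^2$ increases with $x_2$ and is independent of $x_1$, while $M_t^2$ increases with $x_1$. The map $\sigma\mapsto\mu_A$ is therefore one-to-one. Its Jacobian follows by dividing $\partial M_W^2/\partial x_2$ and $\partial M_t^2/\partial x_1$ by their values without gluons:

$$J_A=\Big(1+\frac{Q\cdot\kappa_W}{Q^2}\Big)\Big(1+\frac{p_1\cdot\kappa_t}{p_1\cdot P}\Big)\ge1.\tag{2}$$

Thus adding radiation can never concentrate the background on the peaks.

As the total gluon energy tends to zero, $\mu_A\to\sigma$ and $J_A\to1$ uniformly. Solving first for $x_2$ and then for $x_1$ shows that, once this energy is below some fixed $\eta m_t$, the image of $\Sigma$ contains a fixed square $N$ centered on $\sigma_0$. We choose $\eta$ small enough that also $J_A\le2$. In particular, for fixed $(X,A,z)$ a top jet passes the preselection for all small $\delta$, and its $\sigma$ tends to $\sigma_0$.

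Second, compare the true labeling $A$ with another labeling $B$. Let $a(A,B)$ be the $u$ of the hardest gluon that one of them includes in the top and the other does not. Define $b(A,B)$ likewise for the $W$. Set either to 1 if there is no such gluon. For almost every fixed $(X,A,z)$,

$$|M_t^2(B)/m_t^2-1|=\delta^{\,a+o(1)},\qquad |M_W^2(B)/m_W^2-1|=\delta^{\,b+o(1)}.\tag{3}$$

To see this, write

$$M_t^2(B)-M_t^2(A)=(\kappa_t^B-\kappa_t^A)\cdot(2P+\kappa_t^B+\kappa_t^A).$$

The $u$ values are distinct, so the hardest disputed gluon $k$ dominates. It contributes $\pm2k\cdot P\,(1+o(1))$, which is of order $m_t^2\delta^a$ because $P$ is timelike. If no gluon is disputed, only the offset $m_t\Gamma_tz_1$ remains. The $W$ is treated in the same way, with $Q$ in place of $P$. If $B\ne A$, then $a<1$ or $b<1$, and so $|z_B|\to\infty$.

We can now compute the efficiencies. Define

$$\begin{aligned}E(\tau)&=\sum_A\int dX\,d^2z\;p(X,A)\,g(z)\,\Theta(r_Ag(z)>\tau),\\ \Phi(\tau)&=\sum_A\int dX\,d^2z\;q_0(X)\,\Theta(r_Ag(z)>\tau).\end{aligned}\tag{4}$$

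The level sets of $g$ have zero area, so $E$ falls continuously from 1 to 0 as $\tau$ runs over $(0,\infty)$. Whenever $E>0$ we have $0<\Phi\le E/\tau$.

**Theorem 1.** *For every $\tau>0$, the list tagger has*

$$\epsilon_t\to E(\tau),\qquad \epsilon_B/\delta^2\to\Phi(\tau).$$

*Any family of taggers with $\liminf\epsilon_t\ge E(\tau)$ has $\liminf\epsilon_B/\delta^2\ge\Phi(\tau)$.*

*Proof.* A preselected top jet is tagged whenever its true labeling passes, so $\liminf\epsilon_t\ge E$.

For the background, sum the acceptance over labelings and change variables from $\sigma$ to $z_A$. By (2),

$$\frac{\epsilon_B}{\delta^2}\le\sum_A\int dX\,d^2z\;q\big(X,\sigma_A(z)\big)\,\Theta(r_Ag(z)>\tau).$$

Here $\sigma_A(z)$ is the inverse map, and the integrand is zero where it is undefined. The integrand is at most a constant times $p\,g/\tau$, and $\sigma_A(z)\to\sigma_0$. Dominated convergence gives $\limsup\epsilon_B/\delta^2\le\Phi$.

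For the converse we follow Neyman and Pearson [13]. The density of top jets in $(X,\sigma)$ is

$$f=\delta^{-2}\sum_Bp(X,B)\,g(z_B)\,J_B.$$

Every tagger satisfies

$$\epsilon_t-\frac{\tau\epsilon_B}{\delta^2}\le\int dX\,d^2\sigma\,\Big(f-\frac{\tau q}{\delta^2}\Big)_+=\Big\langle\Big(1-\frac{\tau q}{\delta^2f}\Big)_+\Big\rangle_{\rm top},$$

where lost jets contribute zero to the average.

Fix $(X,A,z)$. By (3), the terms in $\delta^2f$ with $B\ne A$ tend to zero. Hence $\delta^2f\to p(X,A)g(z)$, while $q\to q_0$. Bounded convergence gives

$$\limsup\,(\epsilon_t-\tau\epsilon_B/\delta^2)\le\big\langle(1-\tau/(r_Ag))_+\big\rangle_{\rm top}=E-\tau\Phi.$$

This proves the converse. Applied to the list tagger, it also turns the two one-sided bounds into limits. ∎

Equation (4) is thus the optimal efficiency curve, to all orders in $T$. The converse covers neural networks of any size acting on $(X,\sigma)$. It also covers the full sum over shower histories. Such methods can match the list tagger in this limit but cannot improve on it.

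To compare with standard methods, we define two classes. A *window* is a region of the $\mu$ plane which, with each of its points, contains the axis-parallel rectangle spanned by that point and $\sigma_0$. Ordinary mass cuts and the regions above a fixed height of a Breit–Wigner product are examples.

A *$K$-window tagger* chooses $K$ labelings $B_k$ and $K$ windows, possibly empty, as arbitrary functions of $X$ and $\delta$. It accepts the jet if some $\mu_{B_k}$ lies in its window. This allows any use of decay angles, color flow, multiplicity and grooming. The taggers of [1,3,4] have this form, with small $K$, when their clustering and shape cuts are evaluated on the Born prongs.

An *$M$-particle tagger* is an arbitrary function of the prongs and the $M$ hardest gluons. This is the truncation made in [8], with gluons in the role of microjets, and in networks of fixed input length.

For a fixed $0<\gamma<2$, put

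$$e_K(\gamma)=\int dX\max_{B_1,\dots,B_K}\sum_Ap(X,A)\,\Theta\Big(\max_k\,[a+b](A,B_k)\ge\gamma\Big).$$

Let $\epsilon_K^*$ be the integral over $X$ of the sum of the $K$ largest values of $p(X,A)$, or of all of them if there are fewer than $K$.

**Theorem 2.** *Suppose a family of taggers has $\epsilon_B=o(\delta^\gamma)$.*

*(i) For $K$-window taggers, $\limsup\epsilon_t\le e_K(\gamma)<1$. Moreover, $e_K(\gamma)\to\epsilon_K^*$ as $\gamma\to2$.*

*(ii) For $M$-particle taggers, $\limsup\epsilon_t\le e'_M(\gamma)$, for a constant $e'_M(\gamma)<1$.*

*Proof.* (i) Let $V(X)$ be the largest area that any of the $K$ windows has inside $N$. Consider jets with total gluon energy below $\eta m_t$, whose probability tends to one. On these jets $J\le2$ and $q/q_0$ is bounded below, so $\epsilon_B\ge c\int dX\,q_0V$ over this set, with $c>0$.

By Markov's inequality, the set where $V>\delta^\gamma$ has vanishing measure under $q_0$. Since $q_0$ is positive and neither density depends on $\delta$, it also has vanishing measure under $p$.

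Now take a top jet outside this set that is accepted through $B_k$. For small $\delta$, the point $\mu_{B_k}$ lies in $N$. By (3), its window contains a rectangle in $N$ of area $\delta^{a+b+o(1)}$. This is impossible for small $\delta$ if $a+b<\gamma$. Each $X$ has finitely many labelings, so bounded convergence gives $\limsup\epsilon_t\le e_K(\gamma)$.

To show that $e_K(\gamma)<1$, take jets with $n$ gluons, all having $u<\gamma/2$. Then $a+b\ge\gamma$ requires $A$ and $B_k$ to agree completely on the contents of the top, or completely on those of the $W$. At most $2\cdot2^n$ labelings $A$ do so for each $k$. If $3^n>2K\,2^n$, some labeling is missed, and it has positive density.

Finally, $a+b<2$ unless $A=B_k$. Dominated convergence then gives the limit $\gamma\to2$.

(ii) Let $G\subset\Sigma$ be the accepted set of $\sigma$. It depends only on $y$ and the $M$ hardest gluons. As in (i), its area is at most $\delta^\gamma$ outside a set of vanishing probability.

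Consider top jets with exactly $M+2$ gluons, all having $u<\gamma/3$, whose two softest gluons have true labels II and III. This event has a positive probability independent of $\delta$, which we call $1-e'_M(\gamma)$.

Vary the energies $\omega_{\rm II}$ and $\omega_{\rm III}$ of these two gluons, holding $z$ and everything else in $X$ fixed. The set $G$ does not change. The $W$ constraint makes $x_2$ a strictly decreasing function of $\omega_{\rm III}$ alone. At fixed $\omega_{\rm III}$, the top constraint makes $x_1$ strictly decreasing in $\omega_{\rm II}$. Both derivatives have magnitude at least $c/m_t$, because $Q$ and $P$ are timelike. The map from the two energies to $\sigma$ is therefore one-to-one, with Jacobian at least $c'/m_t^2$.

At fixed $n$, the cascade density in the $u$ variables is bounded. Also $|du|=d\omega/[\omega\ln(1/\delta)]$, with $\omega\ge m_t\delta^{\gamma/3}$. The probability of landing in $G$ is thus $O(\delta^{-2\gamma/3}\delta^\gamma)$, which tends to zero. These jets are all lost in the limit. ∎

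Table I collects the results. Above the efficiency $\epsilon_K^*$, the list tagger improves on every $K$-window tagger by a factor of at least order $\delta^{-(2-\gamma)}$, for some $\gamma<2$. At efficiencies close enough to one, $\gamma$ can be taken arbitrarily small.

| Tagger | Limiting efficiency | Mistag rate as $\delta\to0$ |
|---|---|---|
| List tagger | $E(\tau)$, any value in $(0,1)$ | $(1+o(1))\,\Phi(\tau)\,\delta^2$ |
| Any tagger | at least $E(\tau)$ | at least $(1-o(1))\,\Phi(\tau)\,\delta^2$ |
| $K$ windows | above $e_K(\gamma)$ | at least $c\,\delta^\gamma$ |
| $M$ particles | above $e'_M(\gamma)$ | at least $c\,\delta^\gamma$ |

*Table I. Asymptotic performance. Here $0<\gamma<2$ is arbitrary, $c>0$, and both thresholds are below one.*

The threshold $\epsilon_K^*$ is sharp. Below it, one can choose the $K$ most probable labelings with windows of a fixed size in $z$, and (2) gives $\epsilon_B=O(\delta^2)$. In that range the gain over the best window tagger is at most a constant factor. For large $K$ or $M$, the thresholds are very close to one.

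For a single window the threshold has a simple form. Let $w_{\rm I},w_{\rm II},w_{\rm III}$ be the rates (1) of the three initial dipoles, and define

$$\Lambda(y)=\int d\Omega\,\big(w_{\rm I}+w_{\rm II}+w_{\rm III}-\max(w_{\rm I},w_{\rm II},w_{\rm III})\big).$$

The terms with zero and one gluon give $\epsilon_1^*=1-T\langle\Lambda\rangle+O(T^2)$. If only the initial dipoles radiate, the Poisson sum gives exactly $\epsilon_1^*=\langle e^{-T\Lambda}\rangle$.

The ambiguity is present for every decay configuration. Indeed, $\Lambda\ge\int d\Omega\,\min(w_{\rm I},w_{\rm II})$, and this integrand decreases with the larger of the angles to $\bar n$ and prong 1. Equal caps around these directions overlap least when they are opposite. Hence

$$\Lambda\ge\frac12\int_0^1\frac{1-v}{1+v}\,dv=\ln2-\frac12.$$

A natural concern is the collinear cutoff. As $\theta_0\to0$ the multiplicity diverges, and a list of length $3^n$ might consume the whole gain. The weights $r_A$ also depend on the shower model. Both problems are removed by a simplified *cell tagger*.

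For each $y$, divide the sphere into a fixed number $N_\theta$ of cells of diameter at most $\theta<\rho_0$. Label the cell of prong 1 by II and the cells of prongs 2 and 3 by III. Label the other $n_c\le N_\theta$ occupied cells in all possible ways, with each particle taking the label of its cell. Accept the jet if some labeling has $|z_1|,|z_2|\le Z$.

**Theorem 3.** *Let the background be any distribution with $q(X,\sigma)\le H\nu(X)$ for some probability density $\nu$. For every $\delta$, the cell tagger has*

$$\epsilon_B\le4Z^2H\,\langle3^{n_c}\rangle_\nu\,\delta^2.\tag{5}$$

*The probability that a top jet passes the preselection and is then rejected is at most*

$$C\theta^{1/4}+\frac{4}{\pi Z},\tag{6}$$

*where $C$ depends only on $T$ and $\rho_0$. In particular, it is independent of $\theta_0$ and $\delta$.*

Our QCD model meets the hypothesis with $H=\sum_c\int dy\max_\sigma h_c$. By choosing $\theta$ and $Z$, one can therefore make the loss (6) arbitrarily small while keeping $\epsilon_B=O(\delta^2)$, uniformly in the cutoff.

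*Proof.* The cell labelings depend only on $X$. By (2), each accepts an area of at most $4Z^2\delta^2$ in $\sigma$. This proves (5).

The Breit–Wigner tails have total probability at most $4/(\pi Z)$. The true labeling is on the list unless partons from two different stages share a cell. It remains to show that two stages come within a distance $\theta$ with probability $O(\theta^{1/4})$. We use the stereographic form of dipole evolution and moments of dipole sizes, both familiar from small-$x$ physics [14].

Project the sphere from any direction $\hat c$, other than an initial parton, onto the equatorial plane. A direction at distance $d$ from $\hat c$ maps to a point $\zeta$ with $\sqrt{1+|\zeta|^2}=2/d$. Distances on the sphere are at most twice the distances between their images. Represent the top by the point $O$ one unit above the origin, so that $|O-\zeta|=2/d$.

Using $d\Omega=4\,d^2\zeta/(1+|\zeta|^2)^2$ and $1+\cos\theta_a\le2$, both rates in (1) obey

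$$w_{ab}\,d\Omega\le\frac{d^2\zeta}{2\pi}\,\frac{|a-b|^2}{|a-\zeta|^2\,|\zeta-b|^2},\tag{7}$$

with Euclidean distances in three dimensions. The cutoff only lowers the left side.

The dipoles of one stage form a chain. For $0<\beta\le1$, let $S_\beta=\sum|a-b|^\beta$, summed along the chain. Consider an emission from a dipole scaled to unit length, and let $s\le s'$ be the lengths of its daughters. The triangle inequality gives

$$0\le s^\beta+s'^\beta-1\le2s^\beta,\qquad s'\ge\max(s,\tfrac12).$$

The change in $S_\beta$, weighted by (7), is therefore at most $(d^2\zeta/2\pi)\,2s^{\beta-2}/\max(s,\tfrac12)^2$. This bound decreases with $s$, so replacing a distance from $O$ by its planar projection only increases it. Summing over the two choices of nearer end bounds the integral by

$$C_\beta=4\int_0^\infty\frac{s^{\beta-1}\,ds}{\max(s,\frac12)^2}<\infty.$$

Thus $e^{-C_\beta Tu}S_\beta$ is a nonnegative supermartingale. At the end of the cascade,

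$$\langle S_\beta\rangle\le e^{C_\beta T}S_\beta^{\rm initial}.\tag{8}$$

We apply (8) twice. First, suppose $\hat c$ is at least a distance $\rho$ from the light-like initial partons of a stage. Their images lie within $2/\rho$ of $O$, so $S_1^{\rm initial}\le4/\rho$. If the cascade comes within $d\le\rho/2$ of $\hat c$, its chain has length at least $2/d-2/\rho\ge1/d$. Markov's inequality gives

$$\Pr(\text{the stage comes within }d\text{ of }\hat c)\le4e^{C_1T}d/\rho.\tag{9}$$

For $d>\rho/2$ this bound holds trivially.

Second, choose $\hat c$ perpendicular to the light-like initial partons, so that $S_{1/2}^{\rm initial}\le2$. Walk along the chain from one of them. Center a new cap of radius $\theta$ on the first parton, and on each parton that lies outside the current cap. Between successive centers, the projected chain has length above $\theta/2$. By subadditivity of the square root, this stretch contributes at least $(\theta/2)^{1/2}$ to $S_{1/2}$. The number of caps needed to cover the stage therefore satisfies

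$$\langle N_{\rm caps}\rangle\le1+2(2/\theta)^{1/2}e^{C_{1/2}T}.\tag{10}$$

Now take two different stages. By (9), the first comes within $\rho$ of a light-like initial parton of the second with probability $O(\rho/\rho_0)$. If it does not, all its cap centers are at least $\rho$ from those partons. An encounter then requires the second stage to come within $2\theta$ of a cap center. The stages are independent, so (9) and (10) bound this probability by $O(\theta^{-1/2}\,\theta/\rho)$. Choosing $\rho=\theta^{1/4}$ and summing over the three pairs of stages proves (6). ∎

The proof of (6) uses only the directions of the partons and the two true masses. It therefore holds for any treatment of recoil that preserves directions. The bound (5) uses no property of the radiation at all, so it applies equally to hadrons, provided the prong masses have a bounded conditional density. The constants are far from optimal and serve only to establish the scaling.

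For $t\bar t$ resonance searches, one would tag both jets. If the four prong masses have a bounded joint conditional density, applying (2) to each jet gives a dijet acceptance of $O(\delta^4)$ for the cell tagger. The loss of signal is at most twice (6).

The scope of these results is limited in several ways. The physical widths give $\ln(1/\delta)\simeq4$, so subleading corrections need not be small, and present detectors do not resolve the widths. The signal model omits hadronization, pileup and gluons softer than $m_t\delta$. Light jets that radiate a real $W$ [15] evade one of the two constraints and are not included in the background. We have not shown an improvement over trained networks on existing benchmarks. The size of the gain at a given detector resolution must be found by simulation.

In conclusion, within the soft-gluon cascade the ambiguity of QCD radiation does not change the power of the widths by which light jets can be rejected. The best possible mistag rate is asymptotically $\Phi\,\Gamma_t\Gamma_W/m_tm_W$, with $\Phi$ given by (4), and list-tagging attains it at every efficiency. At high efficiency, no fixed number of mass windows or input particles attains even the same power.

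---

[1] D. E. Kaplan, K. Rehermann, M. D. Schwartz and B. Tweedie, Phys. Rev. Lett. **101**, 142001 (2008).

[2] J. Thaler and K. Van Tilburg, arXiv:1011.2268.

[3] M. Dasgupta, M. Guzzi, J. Rawling and G. Soyez, arXiv:1807.04767.

[4] M. Dasgupta and J. Helliwell, arXiv:2108.09317.

[5] G. Kasieczka *et al.*, arXiv:1902.09914; H. Qu, C. Li and S. Qian, arXiv:2202.03772.

[6] J. Geuskens *et al.*, arXiv:2411.02628; M. Vigl, N. Hartman, M. Kagan and L. Heinrich, arXiv:2602.15781; S. Koller and H. Reyes-González, arXiv:2607.29508.

[7] A. J. Larkoski, arXiv:2411.00104.

[8] D. E. Soper and M. Spannowsky, arXiv:1211.3140.

[9] S. D. Ellis *et al.*, arXiv:1201.1914.

[10] V. A. Khoze, W. J. Stirling and L. H. Orr, Nucl. Phys. B **378**, 413 (1992); L. H. Orr and W. J. Stirling, hep-ph/9409365; B. Masuda, L. H. Orr and W. J. Stirling, hep-ph/9605369.

[11] M. Dasgupta and G. P. Salam, hep-ph/0104277; A. Banfi, G. Marchesini and G. Smye, hep-ph/0206076.

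[12] J. M. Campbell and E. W. N. Glover, hep-ph/9710255; S. Catani and M. Grazzini, hep-ph/9810389.

[13] J. Neyman and E. S. Pearson, Phil. Trans. R. Soc. A **231**, 289 (1933).

[14] A. H. Mueller, Nucl. Phys. B **415**, 373 (1994); Y. Hatta, arXiv:0810.0889.

[15] Z. Han, M. Son and B. Tweedie, arXiv:1707.06741.
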